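\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\COT}{C_{\mathrm{OT}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vA}{\mathsf{View}_A}
\newcommand{\vB}{\mathsf{View}_B}

\begin{document}
\title{The Oblivious Transfer Capacity for Classes of Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\onecolumn
\maketitle

\begin{abstract}
We determine the oblivious transfer capacity of the additive white Gaussian noise channel, for honest-but-curious parties, at every signal-to-noise ratio $P\geq 1$. It equals $\frac12\log_2\frac{4P}{1+P}$. The proof matches an auxiliary-receiver upper bound with a new protocol that hides the receiver's choice in the sign of the noise. The result extends to a class of fading channels and to vector Gaussian channels at high power. A second protocol determines the capacity within a factor of $4/3$ for $P<1$, and within a factor of $2$ for every discrete memoryless channel.
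\end{abstract}

\section{Introduction}
In oblivious transfer (OT), a sender Alice holds two messages $M_0,M_1$ and a receiver Bob holds a choice bit $B$. Bob must learn $M_B$ and nothing about the other message, while Alice must learn nothing about $B$. This primitive suffices for secure two-party computation \cite{kil88}. It cannot be realized with unconditional security over noiseless links, but it can be realized over a noisy channel \cite{ck88}. The OT capacity $\COT$ of a channel \cite{nw08,ac13} is the largest message length per channel use, when noiseless discussion is free. Throughout, the parties are honest but curious. Determining $\COT$ is an open problem for almost all channels of interest, including the binary symmetric channel (BSC) and the additive white Gaussian noise (AWGN) channel.

\begin{theorem}[Ahlswede--Csisz\'ar bound, \cite{ac13}]\label{thm:ac}
For a discrete memoryless channel (DMC) $W(y|x)$,
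\[
\COT\leq\max_{p(x)}\min\{I(X;Y),H(X|Y)\}.
\]
\end{theorem}

This bound is tight for erasure channels, and for generalized erasure channels whose erasure probability is at least $1/2$ \cite{ac13}. It was later improved as follows.

\begin{theorem}[Rao--Prabhakaran bound, \cite{rp14}]\label{thm:rp}
For a DMC $W(y|x)$,
\[
\COT\leq\max_{p(x)}\min_{p(g|x)}\ I(X;Y|G)+I(X;G|Y),
\]
where $G$ and $Y$ are conditionally independent given $X$.
\end{theorem}

\begin{remark}
Taking $G$ constant, or $G=X$, recovers the two terms of Theorem~\ref{thm:ac}. \hfill$\diamondsuit$
\end{remark}

The standard way to obtain a lower bound is to make the channel emulate erasures. For the BSC this was done in \cite{ac13}, and refined using interaction and polarization in \cite{swy24,sw25}. Isaka \cite{isa10} gave a protocol for the AWGN channel. Ravi, Dey and Viterbo \cite{rdv16} treated fading known only to the receiver, by pairing strong subchannels with weak ones. To our knowledge, the OT capacity of the AWGN channel has not been determined at any positive signal-to-noise ratio.

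Recently, Gohari, Liu and Nair \cite{gln26} used the auxiliary receiver approach of \cite{gn22} to find the capacity region of sums of broadcast channels, including sums whose components order the receivers in opposite ways. Their key step is to give an auxiliary receiver a different role in each component. A similar structure appears in OT, where the choice bit labels two oppositely ordered components: Bob must decode $M_0$ in one and must be ignorant of it in the other. An auxiliary receiver that acts as an eavesdropper in the first component and as a genie in the second gives the expression in Theorem~\ref{thm:rp}. In the spirit of \cite{gln26}, we tune this receiver separately on each Gaussian subchannel.

The main new ingredient is the matching protocol. It regards the Bob with $B=0$ and the Bob with $B=1$ as the two receivers of a broadcast channel, one real and one fictitious, whose noises are negatives of each other. This yields
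\[
\COT=\frac12\log_2\frac{4P}{1+P},\qquad P\geq1,
\]
for the AWGN channel. A second protocol, in which the two noises are independent, comes within a factor of two of the capacity of every DMC. We do not determine the AWGN capacity exactly for $P<1$.

\section{Preliminaries}
All logarithms are binary, and $H_2$ is the binary entropy function. The distance between two laws means their total variation distance.

\begin{remark}
If the laws of $(M,E)$ and $(M',E')$ are at distance $\epsilon$, and $M,M'\in\{0,1\}^k$, then
\begin{equation}\label{eq:cont}
|H(M|E)-H(M'|E')|\leq \epsilon k+H_2(\epsilon).
\end{equation}
Indeed, both laws are mixtures that give weight $1-\epsilon$ to a common law $\pi$. By concavity, each conditional entropy is at least $(1-\epsilon)H_\pi(M|E)$. By revealing the mixture index, each exceeds this value by at most $\epsilon k+H_2(\epsilon)$. \hfill$\diamondsuit$
\end{remark}

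\subsection{Oblivious Transfer Capacity}
Alice holds $M_0,M_1$, uniform on $\{0,1\}^k$, and private randomness $R_A$. Bob holds a uniform bit $B$ and private randomness $R_B$. These five variables are independent. Alice uses a memoryless channel $n$ times, with inputs $X^n$, and Bob observes the outputs $Y^n$. Before, between and after the channel uses, they exchange finitely many finite-valued noiseless messages, jointly denoted by $F$. Each input and each message is a function of what its sender has seen so far. The final views are
\[
\vA=(M_0,M_1,R_A,F),\qquad \vB=(B,R_B,Y^n,F),
\]
and Bob computes an estimate $\hat M$ from $\vB$.

\begin{definition}[\cite{ac13}]
A rate $R$ is \emph{achievable} if there is a sequence of protocols with $n\to\infty$, $\liminf k/n\geq R$, and
\begin{equation}\label{eq:ot}
\Pr[\hat M\neq M_B]\to0,\qquad I(B;\vA)\to0,\qquad I(M_{1-B};\vB)\to0.
\end{equation}
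The OT capacity $\COT$ is the supremum of the achievable rates.
\end{definition}

\begin{remark}\label{rem:add}
Several protocols can be run with the same $B$ on separate parts of the messages. They are conditionally independent given $B$, so each quantity in \eqref{eq:ot} is at most the sum of its values for the parts. Hence rates add over parallel channels, and time-sharing is allowed. \hfill$\diamondsuit$
\end{remark}

\subsection{Gaussian Channels with Reciprocal Components}
A Gaussian channel with $r$ components maps an input $(X_1,\dots,X_r)\in\mathbb{R}^r$ to
\[
Y_j=S_jX_j+N_j,\qquad j=1,\dots,r.
\]
The noises $N_j$ are standard Gaussian, and each gain $S_j$ takes finitely many positive values. All gains and noises are mutually independent and are drawn afresh at each use. Bob observes the pairs $(S_j,Y_j)$, while Alice knows only the laws of the gains. The total energy of her $n$ inputs must be at most $nP$ with probability one.

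\begin{definition}
Component $j$ is \emph{reciprocal} if there is a constant $\kappa_j>0$ such that $\kappa_j/S_j$ has the same law as $S_j$.
\end{definition}

A constant gain $s$ is reciprocal with $\kappa=s^2$. Two equiprobable gains $a,b$ are reciprocal with $\kappa=ab$. By the singular value decomposition, a vector Gaussian channel with a fixed channel matrix is equivalent to a channel with constant gains.

For a reciprocal component, define
\[
c_j(t)=\E\,\tfrac12\log(1+S_j^2t),\qquad
m_j(t)=\E\,\tfrac12\log\frac{(S_j+\kappa_j/S_j)^2\,t}{1+S_j^2t},\qquad
\phi_j(t)=\begin{cases}c_j(t),&\kappa_jt\leq1,\\ m_j(t),&\kappa_jt\geq1.\end{cases}
\]
Reciprocity gives
\begin{equation}\label{eq:rec}
\E\log(S_j^2/\kappa_j)=0,
\end{equation}
and so the two branches agree at $t=1/\kappa_j$. Thus $\phi_j$ is continuous, strictly increasing and bounded, with $\phi_j(0)=0$.

\subsection{Auxiliary Receiver Upper Bound}
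Given a protocol and a channel $T(g|x)$, generate $G_i$ from $X_i$ through $T$, independently of everything else. Neither party sees $G^n$. We write $H_b$ and $I_b$ for entropy and mutual information conditioned on the event $B=b$.

The next lemma is the bound of Theorem~\ref{thm:rp} in a form that applies to continuous alphabets. We give a direct proof.

\begin{lemma}\label{lem:aux}
For every sequence of protocols satisfying \eqref{eq:ot}, there is a sequence $\epsilon_n\to0$ such that the following hold for large $n$. The laws of $X^n$ under $B=0$ and $B=1$ are at distance at most $\epsilon_n$, and for every $T$,
\begin{equation}\label{eq:aux}
(1-\epsilon_n)k\leq\sum_{i=1}^n\big[I_0(X_i;Y_i|G_i)+I_1(X_i;G_i|Y_i)\big]+3.
\end{equation}
\end{lemma}

\begin{proof}
By Pinsker's inequality, the laws of $\vA$ under the two choices are at distance $\eta_n\to0$. Since $X^n$ is a function of $\vA$, the same bound holds for $(M_0,F,X^n,G^n)$. By \eqref{eq:cont},
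\begin{equation}\label{eq:split}
k=H_1(M_0|F,G^n)+I_1(M_0;F,G^n)\leq H_0(M_0|F,G^n)+I_1(M_0;F,G^n)+\eta_nk+1.
\end{equation}

\emph{The component $B=0$.} Here $G$ is an eavesdropper, and we use the usual argument from key agreement \cite{mau93}. Let $U=(M_0,M_1,R_A)$. At any moment, let $O$ consist of $R_B$ and the outputs so far, and let $E$ consist of the messages and the $G_i$ so far. Initially $I_0(U;O|E)=0$. A noiseless message is a function of $(U,E)$ or of $(O,E)$, so it does not increase this quantity. For the $i$th channel use,
\begin{align*}
I_0(U;O,Y_i|E,G_i)&\leq I_0(U,G_i;O|E)+I_0(U,O,E;Y_i|G_i)\\
&\stackrel{(a)}{\leq} I_0(U;O|E)+I_0(X_i;Y_i|G_i).
\end{align*}
Step $(a)$ holds because $X_i$ is a function of $(U,E)$, and $(Y_i,G_i)$ depends on the past only through $X_i$. Summing over $i$ and applying Fano's inequality gives
\begin{equation}\label{eq:c0}
H_0(M_0|F,G^n)\leq\sum_iI_0(X_i;Y_i|G_i)+2k\Pr[\hat M\neq M_B]+1.
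\end{equation}

\emph{The component $B=1$.} Here $G$ is a genie for Bob:
\begin{align}
I_1(M_0;F,G^n)&\leq I_1(M_0;\vB)+\sum_iI_1(M_0;G_i|\vB,G^{i-1})\nonumber\\
&\leq I_1(M_0;\vB)+\sum_iI_1(M_0,\vB,G^{i-1};G_i|Y_i)\nonumber\\
&\leq 2I(M_{1-B};\vB)+\sum_iI_1(X_i;G_i|Y_i).\label{eq:c1}
\end{align}
Substituting \eqref{eq:c0} and \eqref{eq:c1} into \eqref{eq:split} proves the lemma with $\epsilon_n=\eta_n+2\Pr[\hat M\neq M_B]$.
\end{proof}

\subsection{From Unpredictable Strings to Oblivious Transfer}
Both of our protocols end with the following standard step.

\begin{lemma}\label{lem:pa}
Suppose that a sequence of protocols, not involving $M_0,M_1$, leaves Alice with two finite-valued strings $V_0,V_1$ and Bob with a string $\hat V$. Assume that:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Pr[\hat V\neq V_B]\to0$;
\item the distance between the laws of Alice's view under $B=0$ and $B=1$ tends to zero;
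\item there is an event $\mathcal{E}$, whose complement has exponentially small probability, such that every function $\psi$ of Bob's view satisfies $\Pr[\psi=V_{1-B},\,\mathcal{E}]\leq2^{-nR+o(n)}$.
\end{enumerate}
Then $\COT\geq R$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:pa}.\end{proof}

\section{The Gap between the Shannon Capacity and the OT Capacity}
Consider the AWGN channel $Y=X+N$. For finely quantized inputs $H(X|Y)$ is arbitrarily large, so the expression in Theorem~\ref{thm:ac} gives only the Shannon capacity $\frac12\log(1+P)$. Now take $G=X+N'$ with an independent standard Gaussian $N'$. Since $Y-G$ has variance $2$, each of $I(X;Y|G)$ and $I(X;G|Y)$ is at most $\frac12$. Lemma~\ref{lem:aux} therefore gives $\COT\leq1$ at every power.

The following toy channel shows how one bit can be extracted from symmetric noise. Let $X$ be uniform on $\{0,\frac12,1,\frac32\}$, let $N$ be uniform on $(-\frac12,\frac12)$, and let $Y=X+N \bmod 2$. Bob announces $(-1)^BY \bmod 1$. Since $-X\equiv X \pmod 1$, this announcement equals
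\[
X+\tilde N \bmod 1,\qquad \tilde N=(-1)^BN.
\]
Alice learns $\tilde N$, whose law does not depend on $B$. She computes the two candidate outputs $X+\tilde N$ and $X-\tilde N$, and rounds them to integers $V_0,V_1$ modulo $2$. Bob obtains $V_B$ by rounding $Y$, and
\[
V_0+V_1\equiv 2X \pmod 2.
\]
Given $Y$, the input is equally likely to be an integer or a half-integer. Hence $V_{1-B}$ is a uniform bit given Bob's view, and the pair $(V_0,V_1)$ yields a perfect one-bit OT.

For Gaussian noise we will replace reduction modulo $1$ by a linear hash of a long block.

\section{Main Result}

\begin{theorem}\label{thm:main}
Consider a Gaussian channel with $r$ reciprocal components and power $P$. Let
\[
\Phi(P)=\max\Big\{\sum_{j=1}^r\phi_j(P_j):\ P_j\geq0,\ \sum_jP_j\leq P\Big\}.
\]
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\COT\leq\Phi(P)$.
\item If some maximizer has $P_j=0$ or $\kappa_jP_j\geq1$ for every $j$, then $\COT=\Phi(P)$.
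\item The condition in (b) holds for all sufficiently large $P$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:awgn}
For the AWGN channel with signal-to-noise ratio $P\geq1$,
\[
\COT=\frac12\log\frac{4P}{1+P}.
\]
For $0<P<1$,
\begin{equation}\label{eq:low}
\max\Big\{\frac P2,\ \frac12\log\frac{1+2P}{1+P}\Big\}\leq\COT\leq\frac12\log(1+P).
\end{equation}
The ratio of the lower bound to the upper bound in \eqref{eq:low} is at least $3/4$, and it tends to $1$ as $P\to0$ and as $P\to1$.
\end{corollary}

\begin{remark}
At $P=1$ the OT capacity equals the Shannon capacity, and as $P\to\infty$ it increases to one bit. For a single component with equiprobable gains $a,b$ and $abP\geq1$, Theorem~\ref{thm:main} gives
\[
\COT=\frac12\log\frac{(a+b)^2P}{\sqrt{(1+a^2P)(1+b^2P)}}.
\]
Here the real and fictitious receivers have gains $(a,b)$ half of the time and $(b,a)$ otherwise. This is the reversed ordering of components that appears in \cite{gln26}, with the label drawn by nature. \hfill$\diamondsuit$
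\end{remark}

\begin{theorem}\label{thm:dmc}
For a DMC $W$, let $Y$ and $Y'$ be two conditionally independent outputs for the same input $X$. Then
\[
\max_{p(x)}I(X;Y'|Y)\ \leq\ \COT\ \leq\ 2\max_{p(x)}I(X;Y'|Y).
\]
In particular, the BSC with crossover probability $p$ satisfies $\COT\geq H_2(2p(1-p))-H_2(p)$, and $\COT=H_2(p)-O(p)$ as $p\to0$.
\end{theorem}

\begin{remark}
Suda and Watanabe \cite{sw25} showed that $\COT/p$ is unbounded as $p\to0$. Theorem~\ref{thm:dmc} identifies the leading term as $p\log(1/p)$, so Theorem~\ref{thm:ac} is asymptotically tight at low noise. The factor $2$ is attained by the binary erasure channel with erasure probability $1/2$. \hfill$\diamondsuit$
\end{remark}

\subsection{Two Lower Bounds}
In the next two lemmas the input $X$ has finite support. The output $Y$ may be continuous, and secrecy holds against a Bob who keeps all of it.

\begin{lemma}[Reflected receiver]\label{lem:mirror}
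Let the values of $X$ be identified with distinct elements of a prime field $\mathbb{F}_q$. Let $S$ and $Z$ be functions of the output $Y$, where $S$ is finite-valued and $Z\in\mathbb{F}_q$. Suppose that there is a permutation $\sigma$ of the values of $S$ such that, given each input $x$,
\begin{equation}\label{eq:sym}
(\sigma(S),\,x-Z)\ \text{ has the same law as }\ (S,Z).
\end{equation}
Then $\COT\geq H(X|Y)-H(Z|X,S)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$, and let $\ell=\lfloor n(H(Z|X,S)+\delta)/\log q\rfloor$. Except with exponentially small probability, $Z^n$ lies in a set of at most $2^{n(H(Z|X,S)+\delta/2)}$ sequences determined by $(X^n,S^n)$. A uniformly random $\ell\times n$ matrix over $\mathbb{F}_q$ maps two given distinct sequences to the same vector with probability $q^{-\ell}$. Hence there is a fixed matrix $L$ such that $Z^n$ can be decoded from $(X^n,S^n,LZ^n)$ with exponentially small error probability.

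As in \cite{km79}, both parties apply the same matrix. The protocol is as follows.
\begin{enumerate}
\item Alice transmits an i.i.d.\ sequence $X^n$ and announces $LX^n$.
\item If $B=0$, Bob announces $(S^n,\,LZ^n)$. If $B=1$, he announces $(\sigma(S^n),\,LX^n-LZ^n)$, where $\sigma$ acts on each letter.
\item Alice applies the decoder to $X^n$ and Bob's announcement, and calls the result $V_0$. She sets $V_1=X^n-V_0$. Bob sets $\hat V=Z^n$.
\end{enumerate}
We check the conditions of Lemma~\ref{lem:pa}. Put
\[
(\tilde S^n,\tilde Z^n)=\begin{cases}(S^n,Z^n),&B=0,\\(\sigma(S^n),X^n-Z^n),&B=1.\end{cases}
\]
By linearity, Bob's announcement is $(\tilde S^n,L\tilde Z^n)$ in both cases. By \eqref{eq:sym}, the triple $(X^n,\tilde S^n,\tilde Z^n)$ has the law of $(X^n,S^n,Z^n)$ under either choice. Thus Alice's view is exactly independent of $B$, which proves (ii).

For the same reason, $V_0=\tilde Z^n$ except with exponentially small probability. When this equality holds,
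\[
V_B=Z^n,\qquad V_{1-B}=X^n-Z^n.
\]
This proves (i).

Let $\mathcal{E}$ be the event that $V_0=\tilde Z^n$ and $p(X^n|Y^n)\leq2^{-n(H(X|Y)-\delta)}$. The variables $-\log p(X_i|Y_i)$ are i.i.d.\ and nonnegative, so the complement of $\mathcal{E}$ has exponentially small probability. On $\mathcal{E}$, guessing $V_{1-B}$ is equivalent for Bob to guessing $X^n$. His view is a function of $(B,Y^n,LX^n)$. For each fixed $(B,Y^n)$ he therefore has at most $q^\ell$ possible guesses, and
\[
\Pr[\psi=V_{1-B},\,\mathcal{E}]\leq q^\ell\,2^{-n(H(X|Y)-\delta)}\leq2^{-n(H(X|Y)-H(Z|X,S)-2\delta)}.
\]
This proves (iii). Apply Lemma~\ref{lem:pa} and let $\delta\to0$.
\end{proof}

\begin{lemma}[Independent receiver]\label{lem:twin}
Let $Z$ be a finite-valued function of the output $Y$. Given $X$, let $Z'$ have the same law as $Z$ and be independent of $Y$. Then $\COT\geq I(X;Z'|Y)$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:twin}.\end{proof}

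\begin{remark}\label{rem:power}
Both lemmas hold under a power constraint $P$ whenever $\E X^2<P$. If Alice's i.i.d.\ sequence violates the constraint, she transmits zeros and aborts. This event is independent of $B$ and has exponentially small probability. After it is removed from $\mathcal{E}$, conditions (i)--(iii) still hold. \hfill$\diamondsuit$
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
\subsubsection{Proof of part (a)}
Take a sequence of protocols satisfying \eqref{eq:ot}. Let $P_{j,b}$ be the expected energy per channel use spent on component $j$ when $B=b$. Then $\sum_jP_{j,b}\leq P$. The energy per use lies in $[0,P]$, so Lemma~\ref{lem:aux} gives
\begin{equation}\label{eq:pow}
|P_{j,0}-P_{j,1}|\leq\epsilon_nP.
\end{equation}

We choose the auxiliary receiver component by component:
\[
G_j=\sqrt{g_j}\,X_j+N_j',\qquad
g_j=\begin{cases}0,&\kappa_jP_{j,0}\leq1,\\ \kappa_j-1/P_{j,0},&\kappa_jP_{j,0}>1,\end{cases}
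\]
where the $N_j'$ are independent standard Gaussians.

Consider one channel use, with $\E X_j^2=t_j$. Write $\mathbf{X},\mathbf{S},\mathbf{Y},\mathbf{G}$ for the vectors of components. The best linear estimate of $X_j$ from $G_j$ has mean square error $t_j/(1+g_jt_j)$. Given $S_j$, the best linear estimate from $Y_j$ has mean square error $t_j/(1+S_j^2t_j)$. The gains are independent of $(\mathbf{X},\mathbf{G})$, and a Gaussian maximizes entropy for a given second moment. Therefore
\begin{align*}
I(\mathbf{X};\mathbf{S},\mathbf{Y}|\mathbf{G})&\leq\sum_j\big[h(Y_j|G_j,S_j)-h(N_j)\big]\leq\sum_j\alpha_j(g_j,t_j),\\
I(\mathbf{X};\mathbf{G}|\mathbf{S},\mathbf{Y})&\leq\sum_j\big[h(G_j|Y_j,S_j)-h(N_j')\big]\leq\sum_j\beta_j(g_j,t_j),
\end{align*}
where
\[
\alpha_j(g,t)=\E\,\tfrac12\log\Big(1+\frac{S_j^2t}{1+gt}\Big),\qquad
\beta_j(g,t)=\E\,\tfrac12\log\Big(1+\frac{gt}{1+S_j^2t}\Big).
\]
It follows that
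\begin{align*}
(1-\epsilon_n)\frac kn&\stackrel{(a)}{\leq}\sum_j\big[\alpha_j(g_j,P_{j,0})+\beta_j(g_j,P_{j,1})\big]+\frac3n\\
&\stackrel{(b)}{=}\sum_j\E\,\tfrac12\log\frac{\big(1+(S_j^2+g_j)P_{j,0}\big)^2}{(1+g_jP_{j,0})(1+S_j^2P_{j,0})}+o(1)\\
&\stackrel{(c)}{=}\sum_j\phi_j(P_{j,0})+o(1)\ \leq\ \Phi(P)+o(1).
\end{align*}
Step $(a)$ uses \eqref{eq:aux} and the concavity of $\alpha_j,\beta_j$ in $t$. Step $(b)$ uses \eqref{eq:pow} and the uniform continuity of $\beta_j$ on $[0,\kappa_j]\times[0,P]$.

For step $(c)$, put $t=P_{j,0}$. If $g_j=0$, the $j$th term is $c_j(t)$. Otherwise $1+g_jt=\kappa_jt$, and the term equals
\[
\E\,\tfrac12\log\frac{(\kappa_j+S_j^2)^2\,t}{\kappa_j(1+S_j^2t)}=m_j(t)+\E\,\tfrac12\log\frac{S_j^2}{\kappa_j}=m_j(t)
\]
by \eqref{eq:rec}.

\subsubsection{Proof of part (b)}
By Remark~\ref{rem:add}, it suffices to show that a single reciprocal component with power $P>0$ has $\COT\geq m(P)$. We drop the index $j$ and write $S^*=\kappa/S$.

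Fix $0<P'<P$ and $\Delta>0$, and let $X^\circ\sim\mathcal{N}(0,P')$. Let $A^\circ$ be $X^\circ/\Delta$ rounded toward zero. The cells of this quantizer have length $\Delta$, except for the central cell, which has length $2\Delta$. Hence
\[
h(X^\circ)=H(A^\circ)+h(X^\circ|A^\circ)\leq H(A^\circ)+\log\Delta+\Pr[|X^\circ|<\Delta].
\]
Let $A$ be $A^\circ$ clipped to $[-K,K]$, where the integer $K$ is so large that $H(A)\geq H(A^\circ)-\Delta$. Alice's input is $X=\Delta A$. It satisfies $\E X^2\leq P'$ and
\begin{equation}\label{eq:hx}
H(X)\geq\tfrac12\log(2\pi eP')-\log\Delta-o(1).
\end{equation}
Here and in the rest of this part, $o(1)$ refers to $\Delta\to0$.

Choose a prime $q>2K$ and identify $X$ with $A \bmod q$. With $\lfloor\cdot\rceil$ denoting the nearest integer, define
\[
D=(S+S^*)\Delta,\qquad Z=\lfloor Y/D\rceil \bmod q,\qquad \sigma(S)=S^*.
\]
We verify \eqref{eq:sym}. The map $(S,N)\mapsto(S^*,-N)$ preserves the joint law of the gain and the noise, and it leaves $D$ unchanged. It sends
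\[
\frac YD=\frac{SA}{S+S^*}+\frac ND\qquad\text{to}\qquad\frac{S^*A}{S+S^*}-\frac ND=A-\frac YD.
\]
Since $A$ is an integer and ties have probability zero, it sends $Z$ to $A-Z \bmod q$. Thus Lemma~\ref{lem:mirror} applies to the channel with output $(S,Y)$.

Given $(X,S)$, the integer $\lfloor Y/D\rceil$ has standard deviation at most $1/D+1/2$. An integer-valued variable with variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$, as one sees by adding an independent uniform variable on $[0,1]$. Therefore
\begin{equation}\label{eq:hz}
H(Z|X,S)\leq\tfrac12\log(2\pi e)-\log\Delta-\E\log(S+S^*)+o(1).
\end{equation}
Moreover, $I(X;S,Y)\leq c(P')$. Using Remark~\ref{rem:power}, \eqref{eq:hx} and \eqref{eq:hz}, we obtain
\begin{align*}
\COT&\geq H(X)-I(X;S,Y)-H(Z|X,S)\\
&\geq\tfrac12\log P'+\E\log(S+S^*)-c(P')-o(1)\\
&=m(P')-o(1).
\end{align*}
Let $\Delta\to0$ and then $P'\to P$.

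\subsubsection{Proof of part (c)}
The $\phi_j$ are strictly increasing, so a maximizer uses all the power, and some component $l$ has $P_l\geq P/r$. Suppose that $\kappa_jP_j<1$ for some $j$. For large $P$ we have $l\neq j$, and we can move power $2/\kappa_j$ from component $l$ to component $j$. The gain is at least $\phi_j(2/\kappa_j)-\phi_j(1/\kappa_j)$, a positive constant. The loss tends to zero as $P\to\infty$, because $\phi_l$ has a finite limit. For large $P$ this contradicts maximality. \hfill$\blacksquare$

\begin{remark}
The two halves of the proof meet for the following reason. With a Gaussian input and $g=\kappa-1/P$, the conditional variance of $X$ given $G$ is $1/\kappa$. The real output $SX+N$ and the fictitious output $S^*X-N$ then have conditional covariance $SS^*/\kappa-1=0$ given $(G,S)$. So the auxiliary receiver used in the converse is the one that makes the two receivers independent. For $\kappa P<1$ this would require $g<0$. \hfill$\diamondsuit$
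\end{remark}

\subsection{Proof of Corollary~\ref{cor:awgn}}
Theorem~\ref{thm:main} with $r=1$ and $S=\kappa=1$ gives the capacity for $P\geq1$ and the upper bound in \eqref{eq:low}.

Let $P<1$. Transmitting at power $1$ for a fraction $P$ of the time achieves $P/2$. Next, apply Lemma~\ref{lem:twin} to the input $X=\Delta A$ constructed above, with increasingly fine finite quantizations $Z$ of $Y$. This gives
\[
\COT\geq I(X;Y'|Y)=I(X;Y,Y')-I(X;Y)\geq I(X;Y,Y')-\tfrac12\log(1+P),
\]
where $Y'=X+N'$ is a conditionally independent output. Let $\Delta\to0$, $K\Delta\to\infty$ and $P'\to P$. By lower semicontinuity of mutual information, $\liminf I(X;Y,Y')\geq\frac12\log(1+2P)$. This proves the lower bound in \eqref{eq:low}.

By concavity of the logarithm, $\log(1+\frac P{1+P})\geq\frac1{1+P}\log(1+P)$. Hence the ratio of the two bounds is at least
\[
\max\Big\{\frac1{1+P},\ \frac P{\log(1+P)}\Big\}.
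\]
The first term is at least $3/4$ for $P\leq1/3$, and it tends to $1$ as $P\to0$. The second term is increasing, exceeds $3/4$ at $P=1/3$, and equals $1$ at $P=1$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:dmc}}
The lower bound is Lemma~\ref{lem:twin} with $Z=Y$. The upper bound is Theorem~\ref{thm:rp} with $G=Y'$, since $I(X;Y|Y')=I(X;Y'|Y)$.

For the BSC with a uniform input,
\[
I(X;Y'|Y)=H(Y'|Y)-H(Y'|X)=H_2(2p(1-p))-H_2(p).
\]
Let $N,N'$ be the two independent noise bits. The gap to the upper bound $H_2(p)$ from Theorem~\ref{thm:ac} is
\[
2H_2(p)-H_2(2p(1-p))=H(N,N'|N\oplus N')\leq2p+H_2\Big(\frac{p^2}{p^2+(1-p)^2}\Big),
\]
which is $O(p)$. \hfill$\blacksquare$

\section{Conclusion}
We determined the OT capacity of the AWGN channel at signal-to-noise ratios of at least $0$~dB, and of every Gaussian channel with reciprocal components at high power. The converse uses an auxiliary receiver chosen for each component, and the protocol uses a fictitious receiver with reflected noise. A fictitious receiver with independent noise gives the capacity of every DMC within a factor of two. The exact capacities of the AWGN channel below $0$~dB and of the BSC remain open. We have not considered malicious parties or efficient decoding.

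\appendices

\section{Proof of Lemma~\ref{lem:pa}}\label{app:pa}
We use the leftover hash lemma in the following form \cite{dors08}. Suppose that no function of $E$ equals $V$ with probability more than $\gamma$. Let $f$ be drawn independently from a universal family of functions into $\{0,1\}^k$. Then $(f(V),f,E)$ is within distance $\frac12\sqrt{2^k\gamma}$ of $(U,f,E)$, where $U$ is uniform and independent of $(f,E)$.

Fix $0<\delta<R$ and let $k=\lfloor n(R-\delta)\rfloor$. After the given protocol, Alice draws $f$ and announces
\[
f,\qquad M_0\oplus f(V_0),\qquad M_1\oplus f(V_1).
\]
By (i), Bob recovers $M_B$ with probability tending to one. He sends nothing further, so (ii) still holds. Since $B$ is binary, \eqref{eq:cont} then gives $I(B;\vA)\to0$.

Let $E$ be Bob's view before this last announcement. Apply the leftover hash lemma conditionally on $\mathcal{E}$. By (iii), $f(V_{1-B})$ is exponentially close to being uniform and independent of $(f,E)$. The string $M_B\oplus f(V_B)$ is masked by $M_B$, so it is independent of $(M_{1-B},V_{1-B},f,E)$. Hence the law of $(M_{1-B},\vB)$ is exponentially close to one in which $M_{1-B}$ is uniform and independent of the view. Since $k=O(n)$, \eqref{eq:cont} gives $I(M_{1-B};\vB)\to0$. Finally, let $\delta\to0$. \hfill$\blacksquare$

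\section{Proof of Lemma~\ref{lem:twin}}\label{app:twin}
Bob reveals hash bits of $Z^n$ until Alice has a short list of almost equally likely candidates. He then selects his own sequence and one other member of the list. This is related to interactive hashing \cite{novy98,ccm98}, but here Bob learns only a short tag of the second sequence.

\subsection{The Protocol}
Write $\tau=I(X;Z'|Y)$ and assume $\tau>0$, which implies $H(Z|X)>0$. Let $W$ be the channel from $X$ to $Z$, and let $\mathcal{Z}$ be the alphabet of $Z$. In this appendix $x,y,z$ denote sequences of length $n$, and $n$ is large.

Put $\gamma=n^{-0.1}$ and $J=\lceil2n^{0.7}\rceil$. For $1\leq j\leq J$, define
\begin{gather*}
a_j=nH(Z|X)-n^{0.6}+(j-1)\gamma,\qquad t_j=\lfloor a_j-0.9\log n\rfloor,\\
\mathcal{T}_j(x)=\{z:\ a_j\leq-\log W^n(z|x)<a_j+\gamma\}.
\end{gather*}
The sets $\mathcal{T}_j(x)$ are disjoint, and
\begin{equation}\label{eq:level}
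n^{0.9}\,W^n(z|x)\leq2^{-t_j}\leq4n^{0.9}\,W^n(z|x),\qquad z\in\mathcal{T}_j(x).
\end{equation}

Alice transmits an i.i.d.\ sequence $X^n$. Bob draws and announces two independent, uniformly random functions: a hash $u:\mathcal{Z}^n\to\{0,1\}^{t_J}$ and a tag $\lambda:\mathcal{Z}^n\to\{1,\dots,n^2\}$. Let $u_j$ consist of the first $t_j$ bits of $u$. For $j=1,2,\dots,J$, they run the following stage.
\begin{enumerate}
\item Bob announces $u_j(Z^n)$.
\item Alice forms the list $\mathcal{L}_j=\{z\in\mathcal{T}_j(X^n):u_j(z)=u_j(Z^n)\}$. If $\sum_{i\leq j}|\mathcal{L}_i|>n^{0.95}$, she aborts. Otherwise she announces the set of tags $\lambda(\mathcal{L}_j)$.
\item If $\lambda(Z^n)$ is not in this set, they proceed to the next stage. Otherwise Bob picks a different tag uniformly from the set, aborting if there is none. He announces the two tags as an ordered pair, with $\lambda(Z^n)$ in position $B$. Alice takes $V_0,V_1$ to be the lexicographically first members of $\mathcal{L}_j$ with these tags, and the protocol stops.
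\end{enumerate}
They also abort if all $J$ stages pass without stopping. After an abort, Alice privately draws $V_0,V_1$ uniformly from $\mathcal{Z}^n$. In every case Bob sets $\hat V=Z^n$.

For the analysis, define $\mathcal{L}_j$ for all $j$, whether or not stage $j$ is reached. Given $(X^n,Y^n)$, each $z\in\mathcal{T}_j(X^n)$ other than $Z^n$ belongs to $\mathcal{L}_j$ independently with probability $2^{-t_j}$.

\subsection{Correctness}
Call a run \emph{regular} if it stops without aborting at a stage $j$ such that $Z^n\in\mathcal{L}_j$ and $\lambda$ is injective on $\mathcal{L}_1\cup\dots\cup\mathcal{L}_j$. In a regular run $V_B=Z^n$. The following four events each have probability tending to one, and together they imply that the run is regular.
\begin{itemize}
\item \emph{$Z^n\in\mathcal{T}_{j^*}(X^n)$ for some $j^*$.} This follows from Chebyshev's inequality.
\item \emph{$\sum_j|\mathcal{L}_j|\leq n^{0.95}$.} By \eqref{eq:level}, the expectation of this sum is at most $1+4n^{0.9}$.
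\item \emph{$\lambda$ is injective on $\bigcup_j\mathcal{L}_j$.} Given the previous event, a collision has probability at most $n^{1.9}/n^2$.
\item \emph{$\mathcal{L}_{j^*}$ has a member other than $Z^n$.} The probability that $Z^n$ falls in a set $\mathcal{T}_j(X^n)$ of $W^n(\cdot|X^n)$-measure below $n^{-0.8}$ is at most $Jn^{-0.8}\to0$. Otherwise, by \eqref{eq:level}, the expected number of other members is at least $n^{0.1}-1$. There is then none with probability at most $\exp(1-n^{0.1})$.
\end{itemize}
This proves condition (i) of Lemma~\ref{lem:pa}.

\subsection{Privacy of the Choice}
Fix $X^n=x$ and the functions $u,\lambda$. Alice's view in a regular run is specified by the stopping stage $j$ and the ordered pair $(v_0,v_1)$. The two sequences have the same value of $u_j$, and hence the same values of $u_1,\dots,u_j$. They therefore generate the same lists $\mathcal{L}_1,\dots,\mathcal{L}_j$.

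Given $B=b$, a regular run with this view occurs exactly when $Z^n=v_b$ and Bob picks the tag of $v_{1-b}$. Its probability is
\[
\frac{W^n(v_b|x)}{|\mathcal{L}_j|-1}.
\]
Since $v_0,v_1\in\mathcal{T}_j(x)$, the values for $b=0$ and $b=1$ differ by a factor of at most $2^\gamma$. Irregular runs have vanishing probability under either choice. The two laws of Alice's view are therefore at distance at most $2^\gamma-1+o(1)$, which tends to zero. This proves (ii).

\subsection{Unpredictability of the Other String}
Let $Q$ be the conditional law of $Z'$ given $Y$, and fix $0<\delta<\tau$. Call $z$ \emph{good} for $(x,y)$ if
\[
W^n(z|x)>2^{n(\tau-\delta)}\,Q^n(z|y).
\]
We have $\E[W^n(z|X^n)\mid Y^n=y]=Q^n(z|y)$. By Markov's inequality, every fixed $z$ satisfies
\begin{equation}\label{eq:good}
\Pr[z\text{ is good for }(X^n,y)\mid Y^n=y]\leq2^{-n(\tau-\delta)}.
\end{equation}

Let $\mathcal{E}$ be the event that every member of $\bigcup_j\mathcal{L}_j$ other than $Z^n$ is good for $(X^n,Y^n)$. By \eqref{eq:level} and the union bound,
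\[
\Pr[\mathcal{E}^c]\leq4n^{0.9}\,\Pr\Big[\sum_{i=1}^n\log\frac{W(Z_i'|X_i)}{Q(Z_i'|Y_i)}\leq n(\tau-\delta)\Big].
\]
The summands are i.i.d., have mean $\tau$, and are bounded below. Hence the right side is exponentially small.

Suppose that $\mathcal{E}$ occurs and there is no abort. The tag of $V_{1-B}$ differs from that of $Z^n$, so $V_{1-B}\neq Z^n$, and thus $V_{1-B}$ is good.

Bob's view is a function of $(B,R_B,Y^n)$ and Alice's announcements, where $R_B$ includes $u$ and $\lambda$. Her announcements consist of at most $n^{0.95}$ pairs (stage, tag), the index of the last stage, and an abort flag. They therefore take $2^{o(n)}$ possible values. For each fixed value, Bob's guess is a function of $(B,R_B,Y^n)$. The pair $(B,R_B)$ is independent of $(X^n,Y^n)$, so \eqref{eq:good} bounds the probability that this guess is good.

After an abort, a guess succeeds with probability $|\mathcal{Z}|^{-n}\leq2^{-n\tau}$. Altogether,
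\[
\Pr[\psi=V_{1-B},\,\mathcal{E}]\leq2^{o(n)}\,2^{-n(\tau-\delta)}+2^{-n\tau}.
\]
This proves (iii) with $R=\tau-\delta$. Apply Lemma~\ref{lem:pa} and let $\delta\to0$. \hfill$\blacksquare$

\end{document}
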